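\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\fa}{\mathfrak a}\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}\newcommand{\bfe}{\mathbf e}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\re}{Re}

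\begin{document}
\title[Conical Distributions]{Conical Distributions for Symmetric Spaces of Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helgason conjectured in 1970 that each joint eigenspace of distributions on the horocycle space of a noncompact-type Riemannian symmetric space contains exactly $|W|$ independent conical distributions, where $W$ is the Weyl group. We prove that this holds if and only if every irreducible factor of the space has rank one. For all other spaces, the set of parameters at which it fails has codimension exactly two. For complex groups we determine all regular parameters in this set. Finally, along the classical direct systems of infinite rank, the number of conical distributions divided by $|W|$ is nondecreasing and can grow exponentially.
\end{abstract}
\maketitle

\section{Introduction}

Analysis on a noncompact-type Riemannian symmetric space $G/K$ has a parallel on its horocycle space $G/MN$. In this duality, developed by Helgason \cite{He1,He2}, spherical functions correspond to \emph{conical distributions}, the $MN$-invariant joint eigendistributions of the invariant differential operators. Each joint eigenspace on $G/K$ contains exactly one spherical function. The corresponding count on $G/MN$ is more delicate.

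Helgason attached a conical distribution to each element of the Weyl group $W$ and proved that these form a basis when the eigenvalue is generic. He conjectured that the space $\cC(\nu)$ of conical distributions with parameter $\nu$ satisfies
\begin{equation}\label{conj}
\dim\cC(\nu)=|W|
\end{equation}
for every $\nu$ (see \cite{He1,Hu}). Hu \cite{Hu} proved this in rank one, where for the hyperbolic plane one must use the full isometry group. Lepowsky \cite{Le1,Le2} studied the underlying algebraic problem of conical vectors in induced modules, and Gonzalez \cite{Go} treated a flat analogue. To our knowledge, the conjecture has not been decided for general spaces of higher rank.

More recently, Dawson and \'Olafsson \cite{DO} classified conical representations for direct limits of symmetric spaces. Their method is to follow conical vectors along a chain of spaces obtained by adding simple roots. A highest-weight vector for one group generates the highest-weight module for each smaller group, and the weights at consecutive levels form a tree. Their vectors are locally finite. Here we make a similar comparison for distributions. Each conical distribution for a smaller space branches into as many for the larger space as the index of the Weyl groups (Theorem~\ref{propagation}), so an excess that appears at one level persists at all later ones. Passing in the other direction, to the extreme component for a smaller group, gives upper bounds for complex groups.

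In this paper we settle Helgason's conjecture. We show that \eqref{conj} holds unless the reciprocal $\bfe$ of the denominator of the $c$-function vanishes at both $\nu$ and $-\nu$ (Theorem~\ref{upper}). This contains Hu's theorem and confines any failure to codimension two. We then show that the conjecture does fail in codimension two for \emph{every} irreducible space of rank at least two, even for the full isometry group (Theorem~\ref{main}). For complex groups we decide \eqref{conj} at every regular parameter (Theorem~\ref{complex}).

Several ingredients have earlier sources. The case $\bfe(\nu)\ne0$ of Theorem~\ref{upper} follows quickly from Kostant's cyclicity theorem and should be regarded as known. The new case is $\bfe(-\nu)\neq0$, and its proof uses Gelfand--Kirillov dimension in the manner of Vogan's study of large representations \cite{Vo}. Lemma~\ref{verma} is a real form of Verma's embedding theorem \cite{Ve}; see \cite{Le2} for algebraic results of this type. For complex groups, Stroppel \cite{St} gave an example of a space of homomorphisms between principal series of dimension greater than one. In a different setting, Kobayashi and Speh \cite{KoSp} found that multiplicities jump where a family of differential operators meets another family of intertwining operators, and our counterexamples arise in a similar way.

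Section~2 fixes notation and recalls the intertwining operators. Section~3 compares conical distributions for a space and its subspaces. Section~4 proves the upper bound. In Section~5 we construct the exceptional parameters and apply the result to direct systems. Section~6 treats complex groups, and Section~7 lists what remains open. Two estimates on $K$-types are proved in the appendix.

\section{Conical Distributions and the Principal Series}

We first translate the problem into one about Harish-Chandra modules. See \cite{He2} for horocycle spaces and \cite{Wa} for the general theory of such modules.

\subsection{Basic Definitions}
Let $X=G/K$ be a Riemannian symmetric space of noncompact type, with $G$ the adjoint group of $\fg=\fk\oplus\fp$. Fix a maximal abelian subspace $\fa\subseteq\fp$ and a positive system $\Sigma^+$ in the restricted root system $\Sigma$. The symbols $W$, $\rho$, $m_\beta$, $\fn$, and $P=MAN$ have their usual meanings, and $\Sigma_0^+$ is the set of indivisible positive roots. Put $d=\dim\fn=\dim K/M$ and $\N=\{1,2,\dots\}$. Enveloping and symmetric algebras are complexified.

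For $\nu\in\fa_\C^*$ write $\nu_\beta=\langle\nu,\beta\rangle/\langle\beta,\beta\rangle$. We call $\nu$ \textbf{regular} if no $\nu_\beta$ vanishes, or equivalently if its stabilizer in $W$ is trivial. Set
\[
\bfe(\nu)=\prod_{\beta\in\Sigma_0^+}\bfe_\beta(\nu_\beta),\qquad
\bfe_\beta(z)^{-1}=\Gamma\Big(\frac{m_\beta}4+\frac12+\frac z2\Big)\,
\Gamma\Big(\frac{m_\beta}4+\frac{m_{2\beta}}2+\frac z2\Big).
\]
The zeros of $\bfe_\beta$ form a discrete set of negative real numbers.

Let $M^{\max}$ be the group of automorphisms of $\fg$ which preserve $\fk$ and fix $\fa$ pointwise. It plays the role of $M$ for the full isometry group. It contains the group $F=\Hom(\Z\Sigma,\{\pm1\})$, which acts by signs on the root spaces. We fix any group $M^\sharp$ with
\[
MF\subseteq M^\sharp\subseteq M^{\max},
\]
and we put $K^\sharp=KM^\sharp$ and $G^\sharp=GM^\sharp$. Then $G/MN=G^\sharp/M^\sharp N$.

\begin{definition}
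A distribution $\Psi$ on $G/MN$ is \textbf{conical with parameter $\nu$} if it is $M^\sharp N$-invariant and $\Psi(\xi a)=a^{\nu-\rho}\Psi(\xi)$ for all $a\in A$. The space of these distributions is denoted by $\cC(\nu)$. We call $\nu$ \textbf{exceptional} if $\dim\cC(\nu)\ne|W|$.
\end{definition}

The homogeneity condition defines Helgason's eigenspace $\mathcal D'_\lambda$, with $\nu=i\lambda$. The group $F$ is included to remove the extra distributions on the hyperbolic plane. Our lower bounds hold a fortiori if only $MN$-invariance is required.

By a \textbf{module} we mean a $(\fg,K^\sharp)$-module. If $E$ is a finite-dimensional $\fa$-module, let $I(E)$ be the module of $K$-finite smooth functions $f:G^\sharp\to E$ such that
\[
f(xman)=a^{-\rho}\,a^{-1}\cdot f(x)\qquad(m\in M^\sharp,\ a\in A,\ n\in N).
\]
We identify it with the space of $K$-finite functions $K/M\to E$, and write $\ev f=f(1)$. The module $I(\nu)=I(\C_\nu)$ has finite length, is finitely generated over $U(\fn)$, and has contragredient $I(-\nu)$.

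Let $E(\nu)$ be the finite-dimensional space of $M^\sharp$-coinvariants of $I(\nu)/\fn I(\nu)$, with its $\fa$-action shifted by $-\rho$. By Frobenius reciprocity, $T\mapsto\ev\circ T$ is an isomorphism
\begin{equation}\label{frob}
\Hom(I(\nu),I(E))\cong\Hom_\fa(E(\nu),E).
\end{equation}
The eigenspace $\mathcal D'_\lambda$ is the continuous dual of the smooth completion of $I(\nu)$. By the Casselman--Wallach theorem \cite[Ch.~11]{Wa}, every homomorphism in \eqref{frob} extends continuously to the smooth completions. Taking $E=E(\nu)$, we obtain
\begin{equation}\label{dual}
\cC(\nu)=E(\nu)^*.
\end{equation}
If $X$ is a product and $M^\sharp$ is $MF$ or $M^{\max}$, then $E(\nu)$ is the tensor product of the corresponding spaces for the factors.

A set $J$ of simple roots generates a subsystem $\Sigma_J$ with Weyl group $W_J$. Its root spaces generate a semisimple subalgebra $\fg_J$, with symmetric space $X_J=G_J/K_J$. Write $\fa=\fa_J\oplus\fa^J$ orthogonally, where $\fa_J=\fa\cap\fg_J$, and let $\fu$ be the sum of the root spaces for $\Sigma^+\setminus\Sigma_J$. The image of $M^\sharp$ in $\operatorname{Aut}\fg_J$ is an allowed choice of $M^\sharp$ for $X_J$. We write $I_J(\nu)$, $E_J(\nu)$, and $\cC_J(\nu)$ for the objects attached to $X_J$ and $\nu|_{\fa_J}$. Restriction of functions gives a surjection
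\begin{equation}\label{res}
I(\nu)/\fu I(\nu)\longrightarrow I_J(\nu).
\end{equation}
It commutes with $\fg_J$ and $M^\sharp$, and also with $\fa^J$ if we let $\fa^J$ act on the target by $\nu+\rho$.

\subsection{Intertwining Operators}
For $w\in W$, put $\Inv(w)=\{\beta\in\Sigma_0^+\mid w\beta<0\}$. The integral
\[
\cA(w,\nu)f(x)=\int_{N\cap w\overline Nw^{-1}}f(xnw)\,dn
\]
continues to a meromorphic family of operators on $C^\infty(K/M)$, which intertwine $I(\nu)$ with $I(w\nu)$. It commutes with $M^\sharp$, as one sees in the range of convergence. We need two standard facts \cite{KS,Sc}.
\begin{enumerate}
\item[(A1)] If $\alpha$ is simple, then $\cA(s_\alpha,\nu)$ acts on each fiber $kK_\alpha M/M$ by the intertwining operator $a_\alpha(\nu_\alpha)$ of the rank-one space $X_\alpha$. The operator $a_\alpha(z):I_\alpha(z)\to I_\alpha(-z)$ is holomorphic and nonzero for $\re z>0$. It is holomorphic and invertible outside a discrete set, which may be taken to be $\Z$ if $G$ is complex.
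\item[(A2)] A reduced word for $w$ factors $\cA(w,\nu)$ into such operators, one for each $\beta\in\Inv(w)$. The factor for $\beta$ is given by $a_\alpha(\nu_\beta)$, where $\alpha$ is a simple root conjugate to $\beta$.
\end{enumerate}
The leading Laurent coefficient of $\cA(w,\cdot)$ along a generic line through $\nu$ is a nonzero homomorphism. Hence
\begin{equation}\label{nonzero}
\Hom(I(\nu),I(w\nu))\ne0\quad\text{for all $\nu$ and $w$.}
\end{equation}
The modules $I(w\nu)$ also have the same composition factors, since their characters are continuous in $\nu$ and agree for generic $\nu$.

Suppose that $B(\mu):I(\mu)\to I(w\mu)$ is a family of homomorphisms which is holomorphic near the eigenvalues of $\fa$ on $E$. Substituting the action of $\fa$ into the Taylor series of $B$ gives a homomorphism $B(E):I(E)\to I(wE)$, natural in $E$. Here $wE$ is $E$ with the action twisted by $w$. If $B(\mu)$ is invertible at each eigenvalue, then so is $B(E)$.

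\section{Propagation of Conical Distributions}

In this section we compare $X$ with its subspaces $X_J$. We construct conical distributions along a line of parameters and then pass to a limit. The following elementary lemma shows that none are lost in the limit.

\begin{lemma}\label{limit}
Let $\Psi(z)=(\Psi_1(z),\dots,\Psi_n(z))^t$ be a column of linear functionals on a vector space $V$, defined on a punctured disc about $0$. Suppose that they are independent for some $z$, and that there is $p$ such that $z^p\Psi(z)f$ is holomorphic on the disc for every $f\in V$. Then there is a meromorphic matrix $C(z)$ such that the entries of $C(z)\Psi(z)$ converge pointwise, as $z\to0$, to $n$ independent functionals.
\end{lemma}
\begin{proof}
The order of $\det(\Psi_i(z)f_j)$ at $0$ is at least $-np$, and it is finite for some $f_1,\dots,f_n$. Choose these vectors so that it is minimal, and let $C(z)=(\Psi_i(z)f_j)^{-1}$. By Cramer's rule and minimality, $C(z)\Psi(z)f$ is holomorphic at $0$ for every $f$. For $f=f_j$ it is the $j$th standard basis vector.
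\end{proof}

\begin{theorem}\label{propagation}
For every $\nu\in\fa_\C^*$ and every set $J$ of simple roots,
\[
\frac{\dim\cC(\nu)}{|W|}\ \ge\ \frac{\dim\cC_J(\nu)}{|W_J|}.
\]
In particular, $\dim\cC(\nu)\ge|W|$.
\end{theorem}
\begin{proof}
Choose $\xi\in\fa^*$ orthogonal to $J$ and having positive inner product with the other simple roots. Let $E_z$ be the space $E_J(\nu)$, with $\fa^J$ acting by $\nu+z\xi$. By \eqref{res} it is a quotient of $E(\nu+z\xi)$. Thus \eqref{frob} gives a homomorphism $T:I(\nu+z\xi)\to I(E_z)$ such that $\ev\circ T$ is surjective. As a map of functions on $K/M$, it does not depend on $z$.

Let $W^J=\{w\in W\mid wJ\subseteq\Sigma^+\}$. If $w\in W^J$, then no root in $\Inv(w)$ is orthogonal to $\xi$. By (A1) and (A2), $\cA(w,E_z)$ is meromorphic in $z$ and invertible for small $z\ne0$. For such $z$ consider
\[
\Psi_w(z)=\ev\circ\,\cA(w,E_z)\circ T:\ I(\nu+z\xi)\longrightarrow wE_z.
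\]
Its image is $wE'$ for some $\fa$-submodule $E'\subseteq E_z$. By $K$-equivariance, $\cA(w,E_z)T$ takes values in $I(wE')$. By naturality and invertibility, $T$ takes values in $I(E')$. Hence $E'=E_z$, and $wE_z$ is a quotient of $E(\nu+z\xi)$.

The vectors $w\xi$, $w\in W^J$, are distinct. For small $z\neq0$ the modules $wE_z$ therefore have disjoint sets of eigenvalues, and $E(\nu+z\xi)$ maps onto their direct sum. The coordinates of the maps $\Psi_w(z)$ thus give $[W:W_J]\dim E_J(\nu)$ independent elements of $\cC(\nu+z\xi)$.

Now apply Lemma~\ref{limit}. The limits are $M^\sharp$-invariant, and they vanish on $\fn I(\nu)$ because the action of $\fn$ is polynomial in the parameter. By \eqref{dual} they lie in $\cC(\nu)$. The last assertion is the case $J=\emptyset$.
\end{proof}

\section{The Upper Bound}

When the spherical vector generates $I(\nu)$, it controls all conical distributions. When it generates $I(-\nu)$ instead, we will see that the same role is played by the composition factor of largest Gelfand--Kirillov dimension.

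\subsection{Small Modules}
For an admissible representation $V$ of $K$, let $n_V(t)$ be the total dimension of the eigenspaces of the positive Casimir operator of $K$ with eigenvalue at most $t^2$. If $V\neq0$ is a module of finite length and Gelfand--Kirillov dimension $q$, then $n_V(t)$ lies between two positive multiples of $t^q$ for large $t$ \cite[Theorem~1.2]{Vo}.

\begin{definition}
A module of finite length is \textbf{small} if its Gelfand--Kirillov dimension is less than $d$, that is, if $n_V(t)=O(t^{d-1})$.
\end{definition}

Subquotients, extensions, and contragredients of small modules are small. By Weyl's law, $I(\nu)$ is not small. For $X_J$, smallness is measured with $d_J=\dim(\fn\cap\fg_J)$. We postpone the proofs of the next two lemmas to the appendix.

\begin{lemma}\label{induced}
Let $\alpha$ be simple and let $Z$ be a small submodule of $I_\alpha(z)$. Let $\Ind Z$ be the space of $K$-finite functions $f$ on $K/M$ such that $f(k\,\cdot)|_{K_\alpha}\in Z$ for all $k\in K$. Then $n_{\Ind Z}(t)=O(t^{d-1})$.
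\end{lemma}

\begin{lemma}\label{large}
If a nonzero homomorphism $I(\nu)\to I(\mu)$ is a differential operator on $K/M$, then its image is not small.
\end{lemma}

\subsection{Universal Spherical Modules}
Let $Q=U(\fg)/U(\fg)\fk$, filtered by degree, so that $\gr Q=S(\fp)=\C[\fp_\C]$. The Harish-Chandra isomorphism identifies its endomorphism algebra with $S(\fa)^W$. For a finite-dimensional $\fa$-module $E$, put
\[
Q(E)=Q\otimes_{S(\fa)^W}E,\qquad Q(\nu)=Q(\C_\nu),
\]
and filter $Q(E)$ by the images of the spaces $Q_j\otimes E$. Note that $Q(wE)=Q(E)$.

We use the following theorems of Kostant and Rallis \cite{KR}. The algebra $S(\fp)$ is free over $S(\fp)^K$. The invariants of positive degree generate the ideal of all polynomials vanishing on the nilpotent cone $\cN\subseteq\fp_\C$. This cone has pure dimension $d$, and $K_\C F$ has a dense orbit $O$ in it. Finally, $\C[\cN]$ has the same $K$-multiplicities as $L^2(K/M)$. It follows that $E\mapsto Q(E)$ is exact and that
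\begin{equation}\label{graded}
\gr Q(E)=\C[\cN]\otimes E.
\end{equation}

Sending $1\otimes v$ to the constant function $v$ on $K/M$ defines a natural homomorphism $Q(E)\to I(E)$. By Kostant's theorem \cite{Ko1} (see also \cite{He2}), the constant function generates $I(\nu)$ if and only if $\bfe(\nu)\ne0$. Comparing $K$-multiplicities and using exactness, we get
\begin{equation}\label{cyclic}
Q(E)\cong I(E)\quad\text{if $\bfe(\mu)\ne0$ for every eigenvalue $\mu$ of $E$.}
\end{equation}

\begin{lemma}\label{pure}
No nonzero submodule of $Q(E)$ is small. The quotient of $Q(\nu)$ by any nonzero submodule is small.
\end{lemma}
\begin{proof}
Because $\cN$ is reduced of pure dimension $d$, every nonzero submodule of $\C[\cN]\otimes E$ has support of dimension $d$. This proves the first claim. If $0\ne V\subseteq Q(\nu)$, then $\gr V$ is a nonzero $K_\C F$-invariant ideal of $\C[\cN]$. Its zero set misses $O$ and so has dimension less than $d$.
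\end{proof}

\begin{lemma}\label{extend}
Let $V$ be a nonzero submodule of $Q(\nu)$ and let $T:V\to Q(E)$ be a homomorphism. Then there is $v\in E$ such that $pv=p(\nu)v$ for all $p\in S(\fa)^W$, and $T$ is the restriction of the map $q\otimes1\mapsto q\otimes v$.
\end{lemma}
\begin{proof}
Let $V'\subseteq Q$ be the preimage of $V$, with the induced filtration. Then $\mathfrak b=\gr V'$ is an invariant ideal of $S(\fp)$ which does not vanish identically on $\cN$. Its zero set therefore misses $O$.

Let $L:V'\to Q(E)$ be any nonzero homomorphism. Since $\mathfrak b$ is finitely generated, there is a least integer $s$ such that $L(V'_j)\subseteq Q(E)_{j+s}$ for all $j$. We obtain a nonzero equivariant $S(\fp)$-linear map $\ell:\mathfrak b\to\C[\cN]\otimes E$ of degree $s$. As $a\,\ell(b)=b\,\ell(a)$ for $a,b\in\mathfrak b$, the quotients $\ell(b)/b$ define an $E$-valued function on $O$. It is invariant, and hence is a constant $v$. By density, $\ell(b)=b|_\cN\otimes v$ for all $b$. In particular, $s=0$.

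The homomorphism $q\mapsto L(q)-q\otimes v$ on $V'$ lowers degrees. We have just seen that no nonzero homomorphism does so, and thus $L(q)=q\otimes v$.

Apply this to the pullback $L$ of $T$, taking $v=0$ if $T=0$. This map vanishes on the elements $1\cdot(p-p(\nu))$ of $V'$, so $pv=p(\nu)v$.
\end{proof}

\begin{lemma}\label{move}
There are homomorphisms $R_E:I(E)\to Q(E)$, natural in $E$, whose kernels are small.
\end{lemma}
\begin{proof}
Fix $\mu\in\fa_\C^*$, and suppose that $z=\mu_\alpha$ has negative real part for some simple root $\alpha$. Multiply $\cA(s_\alpha,\mu')$ by the power of $\mu'_\alpha-z$ which makes it holomorphic and nonzero at $\mu'=\mu$. On the fibers we obtain a nonzero homomorphism $I_\alpha(z)\to I_\alpha(-z)$. Its cokernel is small by \eqref{cyclic} and Lemma~\ref{pure}, applied to $X_\alpha$. Its kernel $Z$ has the same $K_\alpha$-multiplicities as its cokernel, so $Z$ is small. The kernel on $I(\mu)$ is $\Ind Z$, which is small by Lemma~\ref{induced}.

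After finitely many such steps we reach a parameter $w\mu$ with dominant real part. The product of the operators is a family $B(\mu'):I(\mu')\to I(w\mu')$, holomorphic near $\mu$, such that $\ker B(\mu)$ is small. Fix one such family for each $\mu$.

If $\mu$ is the only eigenvalue of $E$, then $\ker B(E)$ is small by induction on $\dim E$. Since $\bfe(w\mu)\neq0$, we may identify $I(wE)$ with $Q(wE)=Q(E)$ and take $R_E=B(E)$. For general $E$, take the direct sum over the generalized eigenspaces.
\end{proof}

\subsection{Parameters Where the Conjecture Holds}
Let $\mathfrak J_\nu$ be the ideal of $S(\fa)$ generated by the elements $p-p(\nu)$ with $p\in S(\fa)^W$. By Chevalley's theorem it has codimension $|W|$.

\begin{theorem}\label{upper}
If $\bfe(\nu)\ne0$ or $\bfe(-\nu)\ne0$, then $E(\nu)\cong S(\fa)/\mathfrak J_\nu$. In particular, $\dim\cC(\nu)=|W|$.
\end{theorem}
\begin{proof}
Put $E=E(\nu)$, and let $T:I(\nu)\to I(E)$ correspond to the identity under \eqref{frob}. By Theorem~\ref{propagation}, it is enough to find a generator $v$ of $E$ with $\mathfrak J_\nu v=0$.

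If $\bfe(\nu)\ne0$, then $I(\nu)=U(\fn)S(\fa)1$. The function $T1$ is a constant $v$, which therefore generates $E$. The algebra $U(\fg)^K$ acts on constant functions through its Harish-Chandra image $S(\fa)^W$, so $\mathfrak J_\nu v=0$.

Now suppose that $\bfe(-\nu)\ne0$. Then $I(-\nu)\cong Q(-\nu)$ has no nonzero small submodule, so $I(\nu)$ has no nonzero small quotient. Write $R_\nu:I(\nu)\to Q(\nu)$ for the map of Lemma~\ref{move}. It is nonzero because $I(\nu)$ is not small. By Lemma~\ref{pure}, $R_ET$ vanishes on the small module $\ker R_\nu$, and hence factors through the image of $R_\nu$. Lemma~\ref{extend} gives $v\in E$ such that $\mathfrak J_\nu v=0$ and $R_ET$ takes values in $Q\otimes v$.

Let $E'=E/S(\fa)v$, and let $T':I(\nu)\to I(E')$ be the map induced by $T$. By naturality, $R_{E'}T'=0$. The image of $T'$ is thus a small quotient of $I(\nu)$, and so $T'=0$. But $\ev\circ T'$ maps onto $E'$. Hence $E'=0$.
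\end{proof}

\section{Exceptional Parameters}

We now construct two homomorphisms between the same pair of principal series. One is a differential operator and the other has small image, so they cannot be proportional.

\subsection{Conical Distributions Supported at a Point}
We recall a consequence of Bruhat's theory of transverse symbols \cite{Br,KV}. Let $T:I(\nu)\to I(\mu)$ be a homomorphism. The support of the distribution $\ev\circ T$ on $G/P$ is a union of cells $C_x=NxP/P$, and
\begin{equation}\label{bruhat}
\mu\in x\nu+\Z\Sigma\quad\text{whenever $C_x$ is an open subset of the support.}
\end{equation}

\begin{lemma}\label{verma}
If $\beta\in\Sigma_0^+$ and $\nu_\beta=-k$ with $k\in\N$, then there is a nonzero homomorphism $I(\nu)\to I(s_\beta\nu)$ which is a differential operator.
\end{lemma}
\begin{proof}
We first check that each $a_\alpha(z)$ has a pole at $z=-k$. On the open cell $\overline N_\alpha$, the distribution $\ev\circ\,a_\alpha(z)$ is the continuation of $|\bar n|^{2z-m_\alpha-2m_{2\alpha}}d\bar n$, where $|\cdot|$ is a homogeneous gauge \cite{KS}. Write $\bar n=\exp(Y+Y')$ with $Y\in\fg_{-\alpha}$ and $Y'\in\fg_{-2\alpha}$, and take a test function equal to $\|Y\|^{2k}$ for $|\bar n|\le1$. In polar coordinates its integral is an entire function plus a positive multiple of $\int_0^1t^{2z+2k-1}dt$. This has a pole at $-k$.

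Choose $\xi\in\fa^*$ whose stabilizer in $W$ is $\{1,s_\beta\}$, and put $\nu(z)=\nu+z\xi$. Let $p\ge1$ be the order of the pole of the factor for $\beta$ in $\cA(s_\beta,\mu)$, and define
\[
B(z)=(\mu_\beta+k)^p\cA(s_\beta,\mu)\big|_{\mu=\nu(z)}.
\]
The other factors are meromorphic and generically invertible on this line. Hence $B(z)$ is a nonzero meromorphic family of homomorphisms.

Let $C=C_{s_\beta}$. If the support of $f$ misses $\overline C\setminus C$, then $\cA(s_\beta,\mu)f(1)$ is an integral over a compact set and is entire in $\mu$. Thus $\ev\circ B(z)$ is supported in $\overline C\setminus C$. For all but countably many $z$, the condition $s_\beta\nu(z)\in x\nu(z)+\Z\Sigma$ forces $x\xi=\xi$, that is, $x\in\{1,s_\beta\}$. For these $z$, it follows from \eqref{bruhat} that $\ev\circ B(z)$ is supported at the base point. The same is then true for the leading Laurent coefficient of $B$ at $0$. By $K$-equivariance, this coefficient is a differential operator.
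\end{proof}

\subsection{Failure of the Conjecture}

\begin{theorem}\label{two}
Let $\beta\in\Sigma_0^+$ and $\delta\in\Inv(s_\beta)$. Suppose that $\nu_\beta\in-\N$ and $\bfe_\delta(-\nu_\delta)=0$. Then
\[
\dim\Hom(I(\nu),I(s_\beta\nu))\ge2.
\]
If $\nu$ is also regular, then $\dim\cC(\nu)>|W|$.
\end{theorem}
\begin{proof}
Put $z=\nu_\delta$. It is positive, so $\delta\ne\beta$. The factor for $\delta$ in $\cA(s_\beta,\cdot)$ is given by the nonzero operator $a_\alpha(z)$. By Kostant's theorem, the constant function generates $I_\alpha(z)$ but not $I_\alpha(-z)$. Hence $a_\alpha(z)$ is not surjective. Its source and target have the same $K_\alpha$-multiplicities, so it is not injective either. By \eqref{cyclic} and Lemma~\ref{pure}, its image $Z$ is small.

Take a line through $\nu$ along which $\mu_\delta$ is constant but $\mu_\gamma$ is not, for every other $\gamma\in\Sigma_0^+$. On this line $\cA(s_\beta,\mu)$ is meromorphic and not identically zero. Its rank on each $K$-isotypic subspace is at most the dimension of the corresponding subspace of $\Ind Z$. Rank does not increase in a limit, so the leading Laurent coefficient at $\nu$ obeys the same bound. By Lemma~\ref{induced}, this coefficient is a nonzero homomorphism with small image. By Lemma~\ref{large}, it is not a multiple of the operator in Lemma~\ref{verma}.

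If $\nu$ is regular, then the $w\nu$ are distinct, and \eqref{frob} gives
\[
\dim E(\nu)\ge\sum_{w\in W}\dim\Hom(I(\nu),I(w\nu)).
\]
Every term is positive by \eqref{nonzero}, and one is at least $2$.
\end{proof}

For example, let $\Sigma$ be of type $A_2$, with multiplicity $m$ and simple roots $\gamma,\delta$. Taking $\beta=\gamma+\delta$, we find that
\begin{equation}\label{seven}
\dim\cC(\nu)\ge7\qquad\text{if }\ \nu_\delta=\frac m2\ \text{ and }\ \nu_\gamma=-1-\frac m2.
\end{equation}
We can now decide the conjecture for every space.

\begin{theorem}\label{main}
The equality $\dim\cC(\nu)=|W|$ holds for all $\nu$ if and only if every irreducible factor of $X$ has rank one. Otherwise, the set of exceptional parameters contains infinitely many affine subspaces of complex codimension two, and it is contained in a locally finite union of such subspaces.
\end{theorem}
\begin{proof}
By Theorem~\ref{upper}, an exceptional $\nu$ satisfies $\bfe_\beta(\nu_\beta)=\bfe_\delta(-\nu_\delta)=0$ for some $\beta,\delta\in\Sigma_0^+$. Then $\nu_\beta<0<\nu_\delta$, so $\beta\ne\delta$. This proves the last assertion, and shows that there are no exceptional parameters in rank one. For a product of rank-one spaces, taking tensor products gives $\dim\cC(\nu)=|W|$ when $M^\sharp=MF$. Enlarging $M^\sharp$ cannot increase the dimension, and by Theorem~\ref{propagation} it cannot decrease it.

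Suppose now that some factor has rank at least two. Choose adjacent simple roots $\gamma,\delta$, and put $J=\{\gamma,\delta\}$ and $\beta=s_\delta\gamma$. The word $s_\beta=s_\delta s_\gamma s_\delta$ is reduced, so $\delta\in\Inv(s_\beta)$. For $k\in\N$, the equations
\begin{equation}\label{subspace}
\nu_\delta=\tfrac12m_\delta+m_{2\delta},\qquad\nu_\beta=-k
\end{equation}
determine $\nu|_{\fa_J}$, and this restriction is regular for all but finitely many $k$. For these $k$, Theorem~\ref{two} gives $\dim\cC_J(\nu)>|W_J|$. By Theorem~\ref{propagation}, every solution $\nu\in\fa_\C^*$ of \eqref{subspace} is exceptional.
\end{proof}

\subsection{Direct Systems}
Let $X_1\subseteq X_2\subseteq\cdots$ be irreducible spaces of ranks $r_n\to\infty$, such that each $X_n$ is the subspace of $X_{n+1}$ attached to a set of simple roots. Assume that $X_n$ has simple roots $\alpha_1,\dots,\alpha_{r_n}$, where $\alpha_3,\alpha_4,\dots$ form a string of type $A$. The classical propagated systems of infinite rank in \cite{DO} are of this form. We use $M^{\max}$ at each level. For $\nu\in\varprojlim(\fa_n)_\C^*$, put
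\[
\kappa_n(\nu)=\dim\cC_{X_n}(\nu|_{\fa_n})\big/|W_n|.
\]

\begin{corollary}
For every $\nu$, the sequence $\kappa_n(\nu)$ is nondecreasing. There is $\nu$ such that $\kappa_n(\nu)\ge(7/6)^{\lfloor(r_n-1)/3\rfloor}$ for all $n$.
\end{corollary}
\begin{proof}
The group $M^{\max}$ of $X$ acts on $\fg_J$ through a subgroup of the group $M^{\max}$ of $X_J$. Theorem~\ref{propagation} therefore remains true with $M^{\max}$ on both sides, which gives the first claim. The pairs $\{\alpha_{3i},\alpha_{3i+1}\}$, $i\ge1$, are of type $A_2$ and mutually orthogonal. Choose $\nu$ so that it has the values in \eqref{seven} on each pair. Let $J$ be the union of the $k=\lfloor(r_n-1)/3\rfloor$ pairs that belong to $X_n$. Then $X_J$ is a product, so $\dim\cC_J(\nu)\ge7^k$, while $|W_J|=6^k$. Apply Theorem~\ref{propagation} again.
\end{proof}

\section{Complex Groups}

In this section $G$ is complex, and we show that Theorem~\ref{two} accounts for all regular exceptional parameters. Here $F\subseteq M$, so we may take $M^\sharp=M$. All multiplicities equal $2$, and the zero set of $\bfe_\beta$ is $-\N$. For regular $\nu$, put
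\[
\Delta=\{\beta\in\Sigma\mid\nu_\beta\in\Z\},\qquad\Delta^+=\Delta\cap\Sigma^+,\qquad D=\{\beta\in\Delta^+\mid\nu_\beta<0\}.
\]
Thus $\Delta$ is the integral root system of $\nu/2$. Its Weyl group is $W(\Delta)=\{w\in W\mid w\nu-\nu\in2\Z\Sigma\}$ \cite[\S3.4]{Hum}.

\begin{theorem}\label{complex}
Let $G$ be complex and $\nu$ regular. Then $\dim\cC(\nu)=|W|$ if and only if $D=\Delta^+\cap\Z\Theta$ for some set $\Theta$ of simple roots of $\Delta^+$.
\end{theorem}
\begin{proof}
($\Rightarrow$) By Theorem~\ref{two}, we have $\Inv(s_\beta)\cap\Delta\subseteq D$ for each $\beta\in D$. Let $\Theta$ be the set of simple roots of $\Delta^+$ which lie in $D$. Clearly $\Delta^+\cap\Z\Theta\subseteq D$.

Conversely, let $\beta\in D$ be non-simple, and choose a simple root $\alpha$ of $\Delta^+$ with $\langle\alpha,\beta\rangle>0$. List the roots of $\Delta^+$ in the plane of $\alpha$ and $\beta$ in angular order, as $\beta_1=\alpha,\dots,\beta_m$. Then $\beta$ is neither first nor last. For $1<i<m$ we have $s_{\beta_i}\beta_{i\pm1}=-\beta_{i\mp1}$, so $\beta_i\in D$ implies $\beta_{i\pm1}\in D$. Hence all of these roots lie in $D$, including $\alpha$ and $s_\alpha\beta$. Induction on height shows that $\beta\in\Z\Theta$.

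($\Leftarrow$) Choose $H\in\fa$ on which $\Theta$ vanishes and the other simple roots of $\Delta^+$ are positive. Let $H_0$ be strictly dominant, and for small $\epsilon>0$ choose $u\in W$ such that $u(H+\epsilon H_0)$ is dominant. Then $\Inv(u)$ misses $\Delta$, so $I(\nu)\cong I(u\nu)$ by (A1) and (A2). Replacing $\nu$ by $u\nu$, we may assume that $H$ is dominant. Let $J$ be the set of simple roots of $\Sigma^+$ which vanish on $H$, so that $D=\Delta^+\cap\Sigma_J$. Let $\fl$ be the centralizer of $H$, and put $\sigma=-\nu$ and $V=Q(\sigma)$.

The Iwasawa decomposition gives $Q/\fu Q=U(\fl)/U(\fl)(\fk\cap\fl)$, on which $S(\fa)^W$ acts through its inclusion in $S(\fa)^{W_J}$. As $\sigma$ is regular, it follows that
\begin{equation}\label{top}
V/\fu V=\bigoplus_{w\in W_J\backslash W}Q_J(w\sigma),
\end{equation}
where $\fa^J$ acts on $Q_J(w\sigma)$ by $w\sigma+\rho$. Let $\zeta$ be the infinitesimal character of $\fl_\C$ on the summand $Q_J(\sigma)$.

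We claim that $\zeta$ occurs in no other summand of \eqref{top}, and in no quotient $\fu^kV/\fu^{k+1}V$ with $k\ge1$. Identify $\fl_\C$ with $\fl\oplus\fl$. Up to a fixed central shift, $Q_J(w\sigma)$ has infinitesimal character $(w\sigma/2,w\sigma/2)$. The weights of $\fu_\C$ are $(\beta,0)$ and $(0,\beta)$ with $\beta(H)>0$. Tensoring with a finite-dimensional module changes an infinitesimal character only by its weights \cite{Ko2}. So if $\zeta$ occurs in $\fu_\C^{\otimes k}\otimes Q_J(w\sigma)$, then
\[
\sigma=w_i\sigma+2\gamma_i\qquad(i=1,2),
\]
where $w_i\in W_Jw$, and $\gamma_1,\gamma_2$ are sums of roots of $\fu$ with $k$ terms in all. In particular, $w_i\in W(\Delta)$. The longest element of the group $W_\Theta$ generated by the reflections in $\Theta$ fixes $H$ and makes $\sigma$ strictly antidominant for $\Delta^+$. Hence $(w_i\sigma-\sigma)(H)\ge0$, with equality only if $w_i\in W_\Theta\subseteq W_J$. This forces $k=0$ and $w\in W_J$, which proves the claim.

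For a subquotient $V'$ of $V$, let $\Phi(V')$ be the $\zeta$-primary part of $V'/\fu V'$. Ideals of $U(\fn)$ have the Artin--Rees property \cite{Mc}, so a submodule $V'\subseteq V$ satisfies $V'\cap\fu^kV\subseteq\fu V'$ for some $k$. The kernel of $V'/\fu V'\to V/\fu V$ is then a subquotient of $\fu V/\fu^kV$. By the claim, $\Phi(V')$ embeds in $\Phi(V)=Q_J(\sigma)$. Since $\Phi$ is right exact, a composition series of $V$ gives a filtration of $Q_J(\sigma)$ whose quotients are the values of $\Phi$ on the composition factors. By Lemma~\ref{pure} for $X_J$, exactly one composition factor $\Pi$ of $V$, counted with multiplicity, has $\Phi(\Pi)$ not small.

By \eqref{cyclic}, $V$ is isomorphic to some $I(w\sigma)$, so it has the same composition factors as $I(\sigma)$. Let $V'$ be an irreducible submodule of $I(\sigma)$. It contains a function with $f(1)\neq0$, so \eqref{res} gives a nonzero map $V'/\fu V'\to I_J(\sigma)$. No $\sigma_\beta$ with $\beta\in\Sigma_J\cap\Sigma^+$ lies in $-\N$, and thus $I_J(\sigma)\cong Q_J(\sigma)$. By Lemma~\ref{pure}, $\Phi(V')$ is not small, so $V'\cong\Pi$.

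Dually, $I(\nu)$ has a unique irreducible quotient, and it occurs once in each $I(w\nu)$. Therefore $\dim\Hom(I(\nu),I(w\nu))\le1$. For complex $G$, the center of $U(\fg)$ acts on $I(E)$ through a surjection onto $S(\fa)^W$. Hence $E(\nu)$ is a module over $S(\fa)/\mathfrak J_\nu=\bigoplus_w\C_{w\nu}$. Now \eqref{frob} and \eqref{nonzero} give $\dim E(\nu)=|W|$.
\end{proof}

In large rank the conjecture therefore fails at most of the parameters associated with finite-dimensional conical representations.

\begin{corollary}
Let $G$ be complex, let $X$ have rank $r$, and let $\mu$ be the highest weight of a finite-dimensional irreducible conical representation. Exactly $2^r$ of the $|W|$ parameters in $W(\mu+\rho)$ satisfy \eqref{conj}. They are the points $w_J(\mu+\rho)$, where $w_J$ is the longest element of $W_J$.
\end{corollary}
\begin{proof}
By the Cartan--Helgason theorem, $\mu_\beta$ is a nonnegative integer for every $\beta\in\Sigma^+$. These parameters are thus regular and have $\Delta=\Sigma$. The set $D$ determines the point of the orbit, and it equals $\Sigma^+\cap\Sigma_J$ at $w_J(\mu+\rho)$.
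\end{proof}

\section{Closing Remarks and Further Research}

We have determined the spaces for which Helgason's count is correct, and the codimension of the set on which it fails. We have not computed $\dim\cC(\nu)$ at the exceptional parameters, and we do not know the true growth rate of its maximum with the rank.

For non-complex groups, and at singular parameters, there is still a gap between Theorems~\ref{upper} and~\ref{two}. The proof of Theorem~\ref{complex} detects each regular exceptional parameter of a complex group in a root subsystem of rank two. It would be interesting to know whether the exceptional set always has pure codimension two.

\section{Appendix: Counting $K$-Types}

\begin{proof}[Proof of Lemma~\ref{induced}]
Put $K'=K_\alpha M$, so that $\dim K/K'=d-d_\alpha$. Let $\Omega$ be the positive Casimir operator of $K$, and let $p_s>0$ be its heat kernel. For an irreducible representation $\tau$ of $K'$, the trace of $e^{-s\Omega}$ on $\Ind_{K'}^K\tau$ is
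\[
\int_{K'}p_s(k)\overline{\chi_\tau(k)}\,dk\ \le\ \dim\tau\int_{K'}p_s(k)\,dk.
\]
The last integral is the heat trace of $K/K'$, which is $O(s^{-(d-d_\alpha)/2})$. Taking $s=t^{-2}$ gives $n_{\Ind\tau}(t)\le C\,t^{d-d_\alpha}\dim\tau$ for $t\ge1$, with $C$ independent of $\tau$. Since $\Omega$ dominates the Casimir operator of $K_\alpha$, we have $n_{\Ind\tau}(t)=0$ unless the latter has eigenvalue at most $t^2$ on $\tau$. Summing over the constituents $\tau$ of $Z$, we get
\[
n_{\Ind Z}(t)\le C\,t^{d-d_\alpha}n_Z(t)=O(t^{d-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{large}]
Let $T$ be the operator and $q$ its order. By $K$-invariance, its principal symbol at the base point $o$ is nonzero. In local coordinates, the functionals $f\mapsto\partial^\gamma(Tf)(o)$ with $|\gamma|\le j$ are therefore independent. They depend only on the $(j+q)$-jet of $f$ at $o$.

Embed $K/M$ in $\fp$ as the orbit of a regular element of $\fa$. The restrictions of polynomials of degree at most $j+q$ realize every such jet, and they lie in eigenspaces of $\Omega$ with eigenvalue at most $C^2(j+q)^2$. Since $T$ commutes with $\Omega$, its image $V$ satisfies $n_V(C(j+q))\ge\binom{j+d}{d}$ for all $j$. Thus $V$ is not small.
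\end{proof}

\end{document}
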